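\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\triv}{\mathbf{1}}
\numberwithin{equation}{subsection}

\begin{document}

\title[The local intertwining relation via positivity]{The local intertwining relation for inner forms of $\GL_N$ via positivity}
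\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atobe, Kaletha, M\'inguez and Shin used the trace formula to prove the local intertwining relation for inner forms of $\GL_N$ over local fields of characteristic zero. We give a short local proof. The normalized operator is a sign. In the tempered case this sign is $+1$ because one matrix coefficient of the intertwining integral is the integral of a nonnegative function. The general case follows by passing to Langlands quotients and counting the inversions of a permutation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For an inner form of $\GL_N$, parabolic induction takes irreducible unitary representations to irreducible ones, so self-intertwining operators are scalars. The local intertwining relation (LIR) says that these scalars equal $1$ under the normalization used in the endoscopic classification \cite{Arthur,KMSW}. It is needed at the split places of non-quasi-split unitary groups.

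The relation was recently proved by Atobe, Kaletha, M\'inguez and Shin \cite{AKMS}. They take the split case from \cite{AGIKMS}, compare trace formulas, and globalize the parameter in order to reduce to $\GL_2$ over a $p$-adic division algebra. There they compute the operator for the trivial representation, and they reach non-tempered parameters through Aubert--Zelevinsky duality.

This paper gives a direct proof that needs none of these steps. It stays over the given local field, and it treats split and non-split groups together.

\subsection{Main result}
Let $F$ be a local field of characteristic zero, $D$ a central division algebra over $F$, and $P=MN$ a proper parabolic subgroup of $G=\GL_m(D)$. Let $\psi_M$ be a $D$-compatible $A$-parameter of $M$, with stabilizer $W_{\psi_M}$ in the Weyl group of $M$. For $w\in W_{\psi_M}$ we have the normalized self-intertwining operator $R_P(w,\psi_M)$ of \cite{KMSW,AKMS}, recalled in \S\ref{ss:nio}.

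\begin{thm}\label{thm:main}
The operator $R_P(w,\psi_M)$ is well defined and equal to the identity for all $w\in W_{\psi_M}$.
\end{thm}

This is \cite[Thm.~1.1]{AKMS}. On the way we prove the analogous statement, normalized by $L$-parameters, on $\pi\times\pi$ for every irreducible unitary $\pi$, whether or not it is of Arthur type (Proposition~\ref{prop:L}).

\subsection{Sketch of proof}
The known formula for Plancherel measures shows that the normalized operators compose like permutations. This leaves one sign to be found, that of the operator on $\pi\times\pi$ which exchanges the two factors. We find it in three steps.

First let $\pi$ be tempered. On a suitable section, a matrix coefficient of the intertwining integral is an explicit sign times
\[
\int \Phi(x^{-1})\,|\langle \pi(x)v,v\rangle|^2\,\nu(x)^{-s-n}\,dx,\qquad \Phi\ge0,
\]
which converges for $s>0$. The normalizing factor has the same explicit sign, so the operator is $+1$.

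Next, an identity between permutations carries this to Langlands quotients, provided that we normalize by $L$-parameters.

Finally, the $A$-parameter normalization differs from the $L$-parameter normalization by a sign, which has to cancel a sign coming from the Jacquet--Langlands correspondence. In the $p$-adic case both are the sign of one permutation in Tadi\'c's determinantal formula. The real case is a short computation with the Gamma function.

\subsection{Organization}
Section~\ref{s:JL} collects what we need on the Jacquet--Langlands correspondence and on local factors. In \S\ref{s:LIR} we define the operators and reduce LIR to two equal blocks. The first step above is \S\ref{s:temp}, and the other two are in \S\ref{s:nontemp}.

\subsection{Relationship to the literature}
For $p$-adic cuspidal representations, the positivity of the residue of the intertwining operator goes back to Ol'shanski\u{\i} \cite{Ols74}; see \cite[\S3]{Lap20}, which follows an argument of Shahidi. Matringe \cite[proof of Prop.~4.2]{Mat25} combines it with unitarity to show that the normalized operator is the identity for self-dual cuspidal representations with trivial central character. The argument of \S\ref{s:temp} is a version of this idea that needs no residue computation, and so applies to all tempered representations over all $F$. Related positivity arguments appear in \cite{LR03}.

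The passage to Langlands quotients in \S\ref{ss:L} is an untwisted form of the ``main diagram'' of \cite[\S3]{AGIKMS}. The preliminaries in \S\S\ref{ss:regularity}--\ref{ss:reduction} follow \cite{Art89} and overlap with \cite[\S5.2, App.~A]{AKMS}. We prove them here, and use no result of \cite{AKMS}. The new points are the positivity argument for all tempered representations and the sign comparison of \S\ref{ss:compare}, which together replace the global part of \cite{AKMS}.

Apart from general facts on induced representations and local factors, we quote four published results:
\begin{itemize}
\item the Jacquet--Langlands correspondence for unitary representations;
\item the Plancherel measure for square-integrable representations;
\item the root number of $\phi\otimes\phi^\vee$;
\item Tadi\'c's formula.
\end{itemize}
Some of these were proved by global methods, but none of them determines the sign of a self-intertwining operator. The preprint \cite{KMSW} is used only for the definition of $R_P(w,\psi_M)$, including the description of the transfer that enters it.

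\subsection{Notation}
Put $d=[D:F]^{1/2}$, $G_h=\GL_h(D)$ and $G_h^*=\GL_{dh}(F)$. The Kottwitz sign of $G_h$ is $e_h=(-1)^{(d-1)h}$. We write $\nu$ for the absolute value of the reduced norm, and also for the norm character of the Weil group $W_F$. Normalized induction from a block upper triangular subgroup is written $\times$. Representations are smooth and of finite length. For Archimedean $F$ they are Fr\'echet of moderate growth, and tensor products are completed.

The group $\cL_F$ is $W_F$ for Archimedean $F$ and $W_F\times\SL_2(\C)$ for $p$-adic $F$. In the latter case $q$ is the order of the residue field. We write $S_a$ for the $a$-dimensional irreducible representation of $\SL_2(\C)$, and $\HH$ for the real quaternions. We fix a nontrivial unitary character $\psi_F$ of $F$. The measure on $D$ is self-dual for $\psi_F$ and the reduced trace form.

\section{The Jacquet--Langlands correspondence}\label{s:JL}

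\subsection{Parameters}
A \emph{parameter} is a finite-dimensional semisimple representation $\phi$ of $\cL_F$. Write
\[
\phi=\bigoplus_i\phi_i\nu^{x_i},\qquad \|\phi\|^2=\sum_i x_i^2\dim\phi_i,
\]
where the $\phi_i$ are irreducible and bounded on $W_F$, and $x_1\ge x_2\ge\cdots$ are real. We call $\phi$ \emph{tempered} if all $x_i$ vanish, \emph{Hermitian} if $\phi\cong\bigoplus_i\phi_i\nu^{-x_i}$, and \emph{relevant} if $d$ divides each $\dim\phi_i$.

If $\phi$ is relevant, each $\phi_i$ corresponds to a square-integrable representation $\delta_i$ of some $G_{h_i}$. The standard module $I(\phi)=\delta_1\nu^{x_1}\times\delta_2\nu^{x_2}\times\cdots$ has central character $\det\phi$ and a unique irreducible quotient $\pi(\phi)$. Every irreducible representation is $\pi(\phi)$ for a unique $\phi$, its $L$-parameter, which is Hermitian if the representation is unitary. The other constituents of $I(\phi)$ have $L$-parameters of smaller norm \cite[IV.4.13, XI.2.13]{BW}. Hence standard modules form a basis of the Grothendieck group, and
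\begin{equation}\label{eq:triangular}
\pi(\phi)=I(\phi)+\sum_{\|\phi'\|<\|\phi\|}n_{\phi'}\,I(\phi'),\qquad n_{\phi'}\in\Z .
\end{equation}

A star denotes the same objects for $D=F$. Let $\sim$ be the equivalence relation on parameters generated by declaring $\phi\sim\phi'$ when $\pi^*(\phi')$ is a constituent of $I^*(\phi)$. It preserves determinants, and the expansion \eqref{eq:triangular} of $\pi^*(\phi)$ involves only parameters $\phi'\sim\phi$.

Let $\phi_D$ be the $L$-parameter of the trivial representation of $D^\times$. It is $\triv\boxtimes S_d$ for $p$-adic $F$, and $\operatorname{Ind}_{W_\C}^{W_\R}(z/|z|)$ for $D=\HH$. The trivial representation of $G_h$ has $L$-parameter
\[
\phi_D^{(h)}=\bigoplus_{i=1}^h\phi_D\,\nu^{d(h+1-2i)/2}.
\]

An \emph{$A$-parameter} $\psi$ is a sum of irreducible representations $\phi\boxtimes S_b$ of $\cL_F\times\SL_2(\C)$ with $\phi$ tempered. Replacing each $S_b$ by $\bigoplus_{i=1}^b\nu^{i-(b+1)/2}$ gives a Hermitian parameter $\phi_\psi$. We put $\pi^*_\psi=\pi^*(\phi_\psi)$.

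\subsection{Local Jacquet--Langlands}
We spell out \cite[Def.~2.1]{AKMS} case by case.

\begin{defn}\label{def:comp}
An $A$-parameter is \emph{$D$-compatible} if each irreducible summand $\eta=\phi\boxtimes S_b$ is of one of the following types.
\begin{enumerate}[(a)]
\item $d$ divides $\dim\phi$.
\item $F$ is $p$-adic, $\phi=\rho\boxtimes S_a$, $d\nmid\dim\phi$, and $d_\rho:=d/\gcd(d,\dim\rho)$ divides $b$.
\item $D=\HH$, $\phi=\chi$ is a character, and $b$ is even.
\end{enumerate}
\end{defn}

Let $\LJ$ be the linear map of Grothendieck groups sending $I^*(\phi)$ to $I(\phi)$ if $\phi$ is relevant, and to $0$ otherwise. It respects $\times$. If $f^*$ on $G_h^*$ is a Jacquet--Langlands transfer of $f$ on $G_h$, with transfer factor $1$, then $\tr\Pi(f^*)=e_h\tr\LJ(\Pi)(f)$. See \cite[Thm.~2.7]{Bad} and \cite{BR}.

\begin{prop}[{\cite[\S3]{Bad}, \cite[\S13]{BR}; for (i) also \cite{Ber84,Sec09,Vog86}}]\label{prop:JL}\leavevmode
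\begin{enumerate}[\upshape(i)]
\item A product of irreducible unitary representations of groups $G_h$ is irreducible.
\item If $\psi$ is $D$-compatible, then $\LJ(\pi^*_\psi)=a_\psi\pi_\psi$ with $a_\psi=\pm1$ and $\pi_\psi$ irreducible and unitary. Moreover $\pi_{\psi\oplus\psi'}=\pi_\psi\times\pi_{\psi'}$ and $a_{\psi\oplus\psi'}=a_\psi a_{\psi'}$.
\item For $\eta$ of type \textup{(a)}, \textup{(b)}, \textup{(c)}, the sign $a_\eta$ is respectively $1$, $(-1)^{(d_\rho-1)ab/d_\rho}$, $(-1)^{b/2}$. In type \textup{(c)}, $\pi_\eta=\chi\circ\mathrm{Nrd}$.
\end{enumerate}
\end{prop}

Write $\psi=\psi^+\oplus\psi^-$, where $\psi^-$ collects the summands with $b$ even, and put $h^\pm=\dim\psi^\pm/d$.

\begin{lem}\label{lem:sign}
If $\psi$ is $D$-compatible, then $a_\psi=e_{h^-}$.
\end{lem}

\begin{proof}
We may assume that $\psi=\phi\boxtimes S_b$ is irreducible, of dimension $dh$. We must show that $a_\psi$ is $1$ for $b$ odd and $e_h$ for $b$ even. Type (c) is clear, and so is type (a), since there $b\mid h$.

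In type (b) we have $h=u\cdot ab/d_\rho$ with $u$ prime to $d_\rho$. If $d_\rho$ is even, then $b$ and $d$ are even and $u$ is odd, so $a_\psi=(-1)^h=e_h$. If $d_\rho$ is odd, then $a_\psi=1$, and $h$ is even whenever $b$ is.
\end{proof}

\begin{lem}\label{lem:AB}
Let $\psi=\bigoplus_k\eta_k$ be $D$-compatible. Put $A=\phi_\psi$, and let $B$ and $B_k$ be the $L$-parameters of $\pi_\psi$ and $\pi_{\eta_k}$.
\begin{enumerate}[\upshape(i)]
\item The coefficient of $I^*(B)$ in $\pi^*_\psi$ is $a_\psi$. In particular $A\sim B$.
\item We have $B=\bigoplus_kB_k$. If $\eta_k$ is of type \textup{(a)}, then $B_k=\phi_{\eta_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Expand by \eqref{eq:triangular}. For (i), compare the coefficients of $I(B)$ in $\LJ(\pi^*_\psi)=a_\psi\pi_\psi$. For (ii), compare the terms of largest norm in $\pi_\psi=\pi_{\eta_1}\times\pi_{\eta_2}\times\cdots$ and in $\LJ(\pi^*_{\eta_k})=a_{\eta_k}\pi_{\eta_k}$. Here we use that $\|\cdot\|^2$ is additive, and that $\phi_{\eta_k}$ is relevant in type (a).
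\end{proof}

\subsection{Local factors}
For parameters $V$ and $\phi$, use the local factors of \cite{Tat79} to define
\begin{gather*}
c(s,V)=\frac{L(s,V)}{\epsilon(s,V,\psi_F)L(1+s,V)},\qquad
\Lambda(s,\phi)=\frac{L(s,\phi\otimes\phi^\vee)}{L(1+s,\phi\otimes\phi^\vee)},\\
j(s,V)=c(s,V)\,c(-s,V^\vee)=\frac1{\gamma(s,V,\psi_F)\,\gamma(-s,V^\vee,\psi_F)}.
\end{gather*}
The function $c(s,V)$ is multiplicative in $V$. If $V$ is tempered, it is holomorphic and nonzero for $\re s>0$.

We need the root number formula
\[
\epsilon(\tfrac12,\phi\otimes\phi^\vee,\psi_F)=\det\phi(-1)^{\dim\phi-1}
\]
of Bushnell and Henniart \cite{BH99}. For a short proof over all $F$, due to Jacquet, see \cite[Lem.~4]{LR03}. That proof covers irreducible $\phi$, and direct sums follow from $\epsilon(\frac12,V,\psi_F)\epsilon(\frac12,V^\vee,\psi_F)=\det V(-1)$. Consequently, for real $s$,
\begin{equation}\label{eq:root}
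c(s,\phi\otimes\phi^\vee)=(\text{a positive number})\cdot\det\phi(-1)^{\dim\phi-1}\,\Lambda(s,\phi).
\end{equation}

\section{The local intertwining relation}\label{s:LIR}

\subsection{Normalized intertwining operators}\label{ss:nio}
The construction in \cite[\S2]{KMSW} starts from an extended pure inner twist of $\GL_{dm}$ and depends only on its isomorphism class. So we may take the twist to be induced by an isomorphism $M_d(\overline F)\cong D\otimes_F\overline F$. Its cocycle $z$ then repeats one cocycle for $D^\times$ along the diagonal, and the Kottwitz invariant $k_z\in\Z$ of that cocycle is prime to $d$. We may also take $P$ block upper triangular, with $M=G_{m_1}\times\dots\times G_{m_r}$. Put $n_i=dm_i$.

It is convenient to allow all permutations of the blocks. For $w\in\fS_r$ put
\[
\Inv(w)=\{(i,k): i<k,\ w(i)>w(k)\}.
\]
Let $\breve w$ be the block permutation matrix which moves block $i$ to position $w(i)$ with the sign $\prod_{k:(i,k)\in\Inv(w)}(-1)^{n_k}$. This is the Langlands--Shelstad lift, that is, the product in $\GL_{dm}$ of the matrices $\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$ along a reduced word. Let $N_w$ be the unipotent radical of the standard parabolic subgroup with Levi factor $\breve wM\breve w^{-1}$.

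Given representations $\pi_i$ of $G_{m_i}$, put $T_w(\bigotimes_iv_i)=\bigotimes_iv_{w^{-1}(i)}$. For $\lambda\in\C^r$ and $f\in\pi_1\nu^{\lambda_1}\times\dots\times\pi_r\nu^{\lambda_r}$, define
\[
(J(w,\lambda)f)(g)=T_w\int_{(N_w\cap\breve wN\breve w^{-1})\backslash N_w}f(\breve w^{-1}ug)\,du ,
\]
using our measure on each matrix entry. The result lies in the product of the $\pi_i\nu^{\lambda_i}$ permuted by $w$. Put $(w\lambda)_i=\lambda_{w^{-1}(i)}$. For two blocks and $\lambda=(s,0)$ we write
\[
J_{\pi,\pi'}(s)\colon\pi\nu^s\times\pi'\to\pi'\times\pi\nu^s .
\]
All families are viewed in the compact picture, where a common twist of all blocks has no effect.

The following facts are standard; see \cite[\S1]{Art89}, \cite[\S IV]{Wal03} and \cite[Ch.~10]{RRG}.
\begin{enumerate}[(J1)]
\item $J(w,\lambda)$ converges in a cone and continues meromorphically. If the $\pi_i$ are tempered and $\re(\lambda_i-\lambda_k)>0$ for all $(i,k)\in\Inv(w)$, then it converges absolutely and is holomorphic and nonzero.
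\item $J(w,\lambda)$ is functorial in the $\pi_i$ and compatible with induction in stages. If the lengths of $w_1$ and $w_2$ add, then $J(w_2w_1,\lambda)=J(w_2,w_1\lambda)J(w_1,\lambda)$. Thus $J(w,\lambda)$ is a composite of operators induced from the $J_{\pi_i,\pi_k}(\lambda_i-\lambda_k)$, one for each $(i,k)\in\Inv(w)$.
\item If $\pi,\pi'$ are irreducible and unitary and $s\in i\R$, then the adjoint of $J_{\pi,\pi'}(s)$ is $\pm J_{\pi',\pi}(-s)$.
\end{enumerate}
Once a parameter $\phi_i$ of dimension $n_i$ is attached to each $\pi_i$, we set
\[
R(w,\lambda)=\prod_{(i,k)\in\Inv(w)}c(\lambda_i-\lambda_k,\phi_i\otimes\phi_k^\vee)^{-1}\cdot J(w,\lambda).
\]
For two equal blocks we abbreviate
\[
R_\pi^\phi(s)=c(s,\phi\otimes\phi^\vee)^{-1}J_{\pi,\pi}(s).
\]

Now let $\psi_M=(\psi_1,\dots,\psi_r)$ with each $\psi_i$ $D$-compatible. Take $\pi_i=\pi_{\psi_i}$ and $\phi_i=\phi_{\psi_i}$, with the same model for equal parameters, and put $\pi_M=\bigotimes_i\pi_i$. The group $W_{\psi_M}$ consists of the $w$ with $\psi_{w(i)}\cong\psi_i$ for all $i$. For such $w$, the map $T_w$ is an isomorphism $\breve w\pi_M\to\pi_M$.

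The definition of $R_P(w,\psi_M)$ uses another such isomorphism $\pi_M(\breve w,\psi_M)$ in place of $T_w$. By Schur's lemma it is $\kappa(w)T_w$ for a scalar $\kappa(w)$. So the operator of \cite[\S3.1]{AKMS} is
\begin{equation}\label{eq:RP}
R_P(w,\psi_M)=\kappa(w)\,R(w,0).
\end{equation}

The scalar $\kappa(w)$ is fixed by twisted endoscopy \cite[\S2.4.3]{KMSW}. Let $\theta$ be conjugation by $\breve w$ on $M$. Let $M'$ be the twisted endoscopic group of $(M,\theta)$ attached to $s_{\psi_M}=\psi_M(1,-1)$, and let $\pi_M'$ be the representation of $M'$ given by $\psi_M$. The requirement is that
\begin{equation}\label{eq:kappa}
\tr\pi'_M(f')=e(M^\theta)\,\kappa(w)\tr\bigl(T_w\circ\pi_M(f)\bigr)
\end{equation}
whenever $f'$ is a transfer of $f$.

These data are products over the cycles of $w$. Consider a cycle $(1\,2\cdots\ell)$ of blocks $G_h$ with parameter $\psi$. Then $M^\theta=G_h$, and $f_1\otimes\dots\otimes f_\ell$ transfers to the ordinary endoscopic transfer of $f_\ell*\dots*f_1$ attached to $s_\psi^\ell$ \cite[\S1.1.3]{KMSW}. Since $s_\psi$ acts by $\pm1$ on $\psi^\pm$, there are two possibilities.
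\begin{itemize}
\item If $\ell$ is even, then $M'=G_h^*$, $\pi_M'=\pi_\psi^*$, and the transfer is that of Jacquet--Langlands.
\item If $\ell$ is odd, then $M'=G_{h^+}^*\times G_{h^-}^*$ and $\pi'_M=\pi^*_{\psi^+}\otimes\pi^*_{\psi^-}$. The transfer is the Jacquet--Langlands transfer of the constant term on $G_{h^+}\times G_{h^-}$, multiplied by the pairing $(-1)^{k_zh^-}$ of $z$ with $s_\psi$.
\end{itemize}

\subsection{Regularity and transitivity}\label{ss:regularity}
We quote the formula for the Plancherel measure in a form that does not depend on the choice of measures when $D\ne F$. For $D=F$ it is due to Shahidi \cite{Sha84,Sha85}. For $p$-adic $D\neq F$ see \cite[Ch.~2, Lem.~2.1]{AC89} or \cite[Thm.~7.2]{AP05}, and for $D=\HH$ see \cite[\S3]{Art89}.

\begin{thm}\label{thm:plancherel}
There are constants $C_{h,h'}$, equal to $1$ if $D=F$, such that
\[
J_{\delta',\delta}(-s)\,J_{\delta,\delta'}(s)=C_{h,h'}\,j(s,\phi\otimes\phi'^\vee)
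\]
for all square-integrable representations $\delta$ of $G_h$ and $\delta'$ of $G_{h'}$, with $L$-parameters $\phi$ and $\phi'$.
\end{thm}

The formula is often stated with opposite parabolic subgroups, and with $\psi_F^{-1}$ in the second $\gamma$-factor. Each of these two changes contributes the sign $\det(\phi\otimes\phi'^\vee)(-1)$, so the two forms agree.

\begin{lem}\label{lem:inverse}\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $\phi_1\sim\phi_2$, then $j(s,\phi_1\otimes V)=j(s,\phi_2\otimes V)$ for every parameter $V$.
\item If $\pi$ and $\pi'$ are subquotients of $I(\phi)$ and $I(\phi')$, then
\[
J_{\pi',\pi}(-s)J_{\pi,\pi'}(s)=j(s,\phi\otimes\phi'^\vee).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Use (J2) to factor the two operators on the standard modules along a reduced word and its reverse. Theorem~\ref{thm:plancherel} then gives (ii) up to a product of constants $C_{h,h'}$, one for each pair of square-integrable factors. This identity passes to subquotients. So (ii) holds for $D=F$, and (i) follows by applying it to a common constituent of two standard modules.

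It remains to show that $C_{h,h'}=1$ when $D\ne F$. For $D=\HH$ only $h=h'=1$ occurs. For $p$-adic $F$, the Steinberg representations of $G_h$ and $G_h^*$ are constituents of $I(\phi_D^{(h)})$ and $I^*(\phi_D^{(h)})$. The preceding paragraph therefore gives $C_{h,h'}=C_{1,1}^{hh'}$.

To find $C_{1,1}$, take $\delta=\delta'=\triv$. Replacing $\psi_F$ by $\psi_F(a\,\cdot)$ multiplies both sides by $|a|^{d^2}$. So we may assume that $\psi_F$ has conductor $\cO_F$, or is $e^{2\pi ix}$. Then $\cO_D$ has volume $q^{-d(d-1)/2}$, and the measure on $\HH$ is four times Lebesgue measure. The operator $J_{\triv,\triv}(s)$ multiplies the spherical vector by
\[
\int_D\max(1,\nu(x))^{-s-d}dx=q^{-d(d-1)/2}\,\frac{1-q^{-s-d}}{1-q^{-s}}=q^{-d(d-1)s}\,c(s,\phi_D\otimes\phi_D^\vee)
\]
in the $p$-adic case, and by
\[
\int_\HH(1+\nu(x))^{-s-2}dx=\frac{4\pi^2}{s(s+1)}=c(s,\phi_D\otimes\phi_D^\vee)
\]
in the real case. Multiplying the values at $s$ and $-s$ gives $C_{1,1}=1$.
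\end{proof}

\begin{prop}\label{prop:trans}
Let each $\pi_i$ be irreducible, and let $\phi_i$ be equivalent under $\sim$ to its $L$-parameter. Then
\[
R(w_2w_1,\lambda)=R(w_2,w_1\lambda)\,R(w_1,\lambda)\qquad\text{for all }w_1,w_2\in\fS_r .
\]
If in addition the $\pi_i$ are unitary and the $\phi_i$ are Hermitian, then $R(w,\lambda)$ is holomorphic and invertible at $\lambda=0$.
\end{prop}

\begin{proof}
By (J2) the formula holds when the lengths add. By Lemma~\ref{lem:inverse} it holds when $w_1=w_2$ is an adjacent transposition. The general case follows by induction on the length of $w_2$.

By (J2), it is enough to prove the second assertion for two blocks. The complex conjugate of $V=\phi_1\otimes\phi_2^\vee$ is $V^\vee$, so $|c(s,V)|=|c(-s,V^\vee)|$ for $s\in i\R$. By (J3) and Lemma~\ref{lem:inverse}, the normalized operator is unitary on $i\R$ outside a discrete set. Its matrix coefficients are thus bounded along $i\R$ and have no pole at $0$. The same holds for its inverse.
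\end{proof}

By Lemma~\ref{lem:AB}(i), the proposition applies to $(\pi_{\psi_i},\phi_{\psi_i})$. Hence the operator \eqref{eq:RP} is well defined.

\subsection{Initial reductions}\label{ss:reduction}

\begin{lem}\label{lem:kappa}
We have $\kappa(w)=\prod a_\psi^{\ell-1}$. The product is over the cycles of $w$, where a cycle has length $\ell$ and parameter $\psi$.
\end{lem}

\begin{proof}
We may assume that $w=(1\,2\cdots\ell)$ and $f=f_1\otimes\dots\otimes f_\ell$. Computing in an orthonormal basis gives
\[
\tr(T_w\circ\pi_M(f))=\tr\pi_\psi(f_\ell*\dots*f_1).
\]
By Proposition~\ref{prop:JL}(ii), the left side of \eqref{eq:kappa} is this trace multiplied by $e_ha_\psi$ if $\ell$ is even, and by $(-1)^{k_zh^-}e_ha_\psi$ if $\ell$ is odd. Since $dh^-$ is even, either $h^-$ is even, or $d$ is even and $k_z$ is odd. In both cases $(-1)^{k_zh^-}=e_{h^-}$, which equals $a_\psi$ by Lemma~\ref{lem:sign}.
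\end{proof}

\begin{lem}\label{lem:reduction}
Theorem~\ref{thm:main} holds provided that, for every $D$-compatible $\psi$,
\begin{equation}\label{eq:goal}
R_{\pi_\psi}^{\phi_\psi}(0)=a_\psi .
\end{equation}
\end{lem}

\begin{proof}
Let $(i\,k)\in W_{\psi_M}$ be a transposition, and choose $y\in\fS_r$ with $y(i)=1$ and $y(k)=2$. By Proposition~\ref{prop:trans},
\[
R((i\,k),0)=R(y,0)^{-1}\,R((1\,2),0)\,R(y,0).
\]
The middle operator is induced from the left side of \eqref{eq:goal} for $\psi=\psi_i$. So $R((i\,k),0)=a_{\psi_i}$. A cycle of length $\ell$ is a product of $\ell-1$ such transpositions. Lemma~\ref{lem:kappa} now gives $R(w,0)=\kappa(w)=\pm1$, and \eqref{eq:RP} equals $1$.
\end{proof}

\section{Proof of LIR: the tempered case}\label{s:temp}

\begin{prop}\label{prop:temp}
Let $\tau$ be an irreducible tempered representation of $G_h$ with $L$-parameter $\phi$. Then $R_\tau^\phi(0)=1$.
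\end{prop}

\begin{proof}
The representation $\tau\times\tau$ is irreducible, so $R^\phi_\tau(0)$ is a scalar $\varepsilon$. Proposition~\ref{prop:trans} gives $\varepsilon^2=1$. We show that $\varepsilon\ge0$.

Put $n=dh$. Choose a unit vector $v$ of $\tau$, and a function $\Phi\in C_c^\infty(M_h(D))$ with $\Phi\ge0$ and $\Phi(0)=1$. Let $f_s\in\tau\nu^s\times\tau$ be the holomorphic section which is supported on the open cell $P\overline N$ and satisfies
\[
f_s\begin{pmatrix}1&0\\y&1\end{pmatrix}=\Phi(y)\,v\otimes v .
\]
For invertible $x\in M_h(D)$ we have
\[
\breve w^{-1}\begin{pmatrix}1&x\\0&1\end{pmatrix}
=\begin{pmatrix}0&(-1)^n\\1&x\end{pmatrix}
=\begin{pmatrix}(-1)^{n-1}x^{-1}&(-1)^n\\0&x\end{pmatrix}\begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix}.
\]
The value of $f_s$ at this element is
\[
\det\phi(-1)^{n-1}\,\nu(x)^{-s-n}\,\Phi(x^{-1})\;\tau(x^{-1})v\otimes\tau(x)v .
\]
Let $s>0$. The intertwining integral converges by (J1), and $\tau$ is unitary, so
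\[
\bigl\langle (J_{\tau,\tau}(s)f_s)(1),\,v\otimes v\bigr\rangle
=\det\phi(-1)^{n-1}\int_{M_h(D)}\Phi(x^{-1})\,|\langle\tau(x)v,v\rangle|^2\,\nu(x)^{-s-n}\,dx .
\]
For $s>0$ the function $L(s,\phi\otimes\phi^\vee)$ is real and has no zeros or poles, so $\Lambda(s,\phi)>0$. By \eqref{eq:root}, the factor $c(s,\phi\otimes\phi^\vee)$ therefore has the sign $\det\phi(-1)^{n-1}$. Hence
\[
\bigl\langle (R^\phi_\tau(s)f_s)(1),\,v\otimes v\bigr\rangle\ge0\qquad(s>0).
\]
As $s\to0$, the left side tends to $\varepsilon\,\langle f_0(1),v\otimes v\rangle=\varepsilon$.
\end{proof}

\section{Proof of LIR: the non-tempered case}\label{s:nontemp}

\subsection{Passage to Langlands quotients}\label{ss:L}

\begin{prop}\label{prop:L}
Let $\pi$ be an irreducible unitary representation of $G_h$ with $L$-parameter $B$. Then $R_\pi^B(0)=1$.
\end{prop}

\begin{proof}
The operator $R_\pi^B(0)$ is defined by Proposition~\ref{prop:trans}, and it is a scalar by Proposition~\ref{prop:JL}(i). So it is enough to find a nonzero map $X$ with $R^B_\pi(0)X=X$.

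Write $I=I(B)=\tau_1\nu^{x_1}\times\dots\times\tau_t\nu^{x_t}$, with $\tau_i$ irreducible tempered and $x_1>\dots>x_t$. Let $p\colon I\to\pi$ be the quotient map. Its kernel is that of $J(w_0,x)$, where $w_0$ is the longest element of $\fS_t$.

Consider the list $(\tau_1,\tau_1,\dots,\tau_t,\tau_t)$, with its $L$-parameters attached, and the exponents
\[
\lambda_s=(x_1+s,\,x_1,\,\dots,\,x_t+s,\,x_t).
\]
Define $\alpha,\beta,\sigma\in\fS_{2t}$ by
\[
\alpha(2i-1)=i,\quad \alpha(2i)=t+i,\qquad
\beta=\prod_{i=1}^t(i\ \ t+i),\qquad
\sigma=\prod_{i=1}^t(2i-1\ \ 2i).
\]
Thus $\alpha$ sorts the list into two copies of $(\tau_1,\dots,\tau_t)$, and $\beta$ exchanges the two copies. Since $\beta\alpha=\alpha\sigma$, Proposition~\ref{prop:trans} gives
\[
R(\beta,\alpha\lambda_s)\,R(\alpha,\lambda_s)=R(\alpha,\sigma\lambda_s)\,R(\sigma,\lambda_s).
\]
Every two-block factor here is evaluated at $\pm s$ plus a constant, so this is an identity of meromorphic functions of $s$. By (J2) we have $R(\beta,\alpha\lambda_s)=R_I^B(s)$ and $(p\times p)R^B_I(s)=R^B_\pi(s)(p\times p)$. Therefore
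\begin{equation}\label{eq:diagram}
R_\pi^B(s)\,(p\times p)\,R(\alpha,\lambda_s)=(p\times p)\,R(\alpha,\sigma\lambda_s)\,R(\sigma,\lambda_s).
\end{equation}

The inversions of $\alpha$ are the pairs $(2i,2k-1)$ with $i<k$, and for these $x_i-x_k>0$. By (J1), both operators attached to $\alpha$ in \eqref{eq:diagram} are holomorphic at $s=0$. There they take the same value, a nonzero multiple of $J(\alpha,\lambda_0)$. The operator $R(\sigma,\lambda_s)$ is the product of operators induced from the normalized $J_{\tau_i,\tau_i}(s)$. By Proposition~\ref{prop:temp} it is the identity at $s=0$. Setting $s=0$ in \eqref{eq:diagram} gives
\[
R^B_\pi(0)X=X,\qquad X=(p\times p)\,J(\alpha,\lambda_0).
\]

It remains to see that $X\ne0$. Let $w_1=(w_0,w_0)\in\fS_t\times\fS_t\subset\fS_{2t}$. The pairs inverted by $\alpha$ end up in different halves of the list, while $w_1$ inverts only pairs in the same half. So the lengths add, and
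\[
J(w_1\alpha,\lambda_0)=\bigl(J(w_0,x)\times J(w_0,x)\bigr)\,J(\alpha,\lambda_0).
\]
The right side factors through $X$. The left side is nonzero by (J1), since each inversion of $w_1\alpha$ has exponent difference $x_i-x_k$ with $i<k$.
\end{proof}

\subsection{Comparison of the two normalizations}\label{ss:compare}
Let $\psi$ be $D$-compatible, let $A=\phi_\psi$, and let $B$ be the $L$-parameter of $\pi_\psi$. Then
\[
R^A_{\pi_\psi}(s)=Q(s)\,R^B_{\pi_\psi}(s),\qquad Q(s)=\frac{c(s,B\otimes B^\vee)}{c(s,A\otimes A^\vee)} .
\]

\begin{prop}\label{prop:Q}
We have $Q(0)=a_\psi$.
\end{prop}

\begin{proof}
Write $\psi=\bigoplus_k\eta_k$ with $\eta_k$ irreducible. By Lemma~\ref{lem:AB} we have corresponding decompositions $A=\bigoplus_kA_k$ and $B=\bigoplus_kB_k$, with $A_k\sim B_k$. Thus $Q=\prod_{k,l}Q_{kl}$, where
\[
Q_{kl}(s)=\frac{c(s,B_k\otimes B_l^\vee)}{c(s,A_k\otimes A_l^\vee)} .
\]
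Each $Q_{kl}$ is the ratio of two normalizations of one operator, so it is finite and nonzero at $0$ by Proposition~\ref{prop:trans}. Lemma~\ref{lem:inverse}(i) gives $Q_{kl}(s)Q_{lk}(-s)=1$. Hence the factors with $k\ne l$ cancel at $s=0$, and $Q_{kk}(0)=\pm1$.

We may therefore assume that $\psi$ is irreducible. Since $\det A=\det B$, formula \eqref{eq:root} shows that $Q(0)$ is the sign of $\Lambda(s,B)/\Lambda(s,A)$ for small $s>0$. We go through the three types of Definition~\ref{def:comp}.

\emph{Type \textup{(a)}.} Here $A=B$ and $a_\psi=1$.

\emph{Type \textup{(b)}.} Let $\psi=\rho\boxtimes S_a\boxtimes S_b$. For real $x,y$ with $y-x+1\in\Z_{\ge0}$, put
\[
[x,y]=\rho\nu^{(x+y)/2}\boxtimes S_{y-x+1},
\]
which is zero if $y=x-1$. Let $x_i=i-\frac{a+b}2$ and $y_i=x_i+a-1$ for $1\le i\le b$. Tadi\'c's formula (\cite{Tad95}; see also \cite[Prop.~2.8]{Bad} and \cite{LM14}) reads
\[
\pi^*_\psi=\sum_u\sgn(u)\,I^*(A_u),\qquad A_u=\bigoplus_{i=1}^b[x_i,y_{u(i)}],
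\]
where $u$ runs over the permutations in $\fS_b$ with $u(i)\ge i-a$ for all $i$. The identity permutation gives $A$. The $A_u$ are distinct, because the summand beginning at $x_i$, or its absence, determines $u(i)$. By Lemma~\ref{lem:AB}(i), there is thus a $u$ with
\[
B=A_u,\qquad a_\psi=\sgn(u).
\]
We do not need to know which $u$ this is.

Put $\zeta(s)=L(s,\rho\otimes\rho^\vee)$. This is $(1-q^{-os})^{-1}$ for an integer $o\ge1$, so $\zeta(s)$ has the sign of $s$ for real $s\neq0$. Let $V=[x,y]\otimes[x',y']^\vee$ and $\mu=\min(y-x,y'-x')+1$. The Clebsch--Gordan rule gives $L(s,V)=\prod_{k=0}^{\mu-1}\zeta(s+y-x'-k)$. Hence, even when $\mu=0$,
\[
\frac{L(s,V)}{L(1+s,V)}=\frac{\zeta(s+\max(x-x',\,y-y'))}{\zeta(s+1+y-x')}.
\]
Multiplying over all ordered pairs of summands of $A_u$, and reindexing the denominator, we get
\[
\Lambda(s,A_u)=\prod_{i,k=1}^b\frac{\zeta\bigl(s+\max(i-k,\,u(i)-u(k))\bigr)}{\zeta(s+a+i-k)} .
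\]
The denominator does not depend on $u$. For small $s>0$, a factor of the numerator is negative exactly when $i<k$ and $u(i)<u(k)$. There are $\binom b2-|\Inv(u)|$ such pairs. So $\Lambda(s,A_u)/\Lambda(s,A)$ has the sign $\sgn(u)=a_\psi$.

\emph{Type \textup{(c)}.} Let $\psi=\chi\boxtimes S_{2h}$, so that $a_\psi=(-1)^h$ and $B=\chi\otimes\phi_D^{(h)}$. Since $\Lambda(s,\phi_D)=4\pi^2/(s(s+1))$, we have
\[
\Lambda(s,B)=\prod_{i,k=1}^h\frac{4\pi^2}{(s+2i-2k)(s+2i-2k+1)},
\]
and every factor is positive for $0<s<1$. On the other hand, telescoping and the identity $\Gamma_\R(z)\Gamma_\R(z+1)=\Gamma_\C(z)$ give
\[
\Lambda(s,A)=\prod_{i,k=1}^{2h}\frac{\Gamma_\R(s+i-k)}{\Gamma_\R(s+1+i-k)}
=\frac{\prod_{i=1}^h\Gamma_\C(s+1-2i)}{\prod_{k=1}^{2h}\Gamma_\R(s+k)} .
\]
For $0<s<1$ the denominator is positive and each factor of the numerator is negative. So the sign is $(-1)^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
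Propositions~\ref{prop:L} and~\ref{prop:Q} give $R^A_{\pi_\psi}(0)=a_\psi$. This is \eqref{eq:goal}, so Lemma~\ref{lem:reduction} applies.
\end{proof}

\end{document}
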